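# Inclusion of Axiomatic Memory Models: Decision Procedures and Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axiomatic memory model lists the cycles that an execution may not contain. A model $M$ is *included* in a model $N$ if $N$ allows every execution that $M$ allows. General-purpose tools for this question either search executions up to a size bound, which cannot prove inclusion, or reason about arbitrary graphs under selected hypotheses, which can yield counterexamples that are not executions.

We decide inclusion over the coherent executions themselves, with no bound on threads, locations or events. For axioms given by regular expressions, with one primitive excluded from $M$, the problem is PSPACE-complete, and a counterexample of exponential size exists whenever any does. This class contains SC, TSO, release/acquire and Power. A second procedure handles intersections and compares RC11 with these models in both directions. We also show that intersections in $M$ make the problem undecidable in general.

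## I. Introduction

Processors and programming languages commonly specify shared memory by axioms over execution graphs [1], [2]. Many questions about these specifications reduce to comparing two models, including the correctness of a simplified axiom, a compiler mapping or an optimisation [3], [4].

There are three main approaches to comparison. For a restricted class that covers store-atomic hardware, two threads and six accesses suffice to separate any two distinct models [6]. For general models, one can search for a separating execution of bounded size [3]. Finally, Kater [4] and its extension to intersections [5] reduce comparison to regular language inclusion. They treat the basic relations as uninterpreted symbols subject to hypotheses of certain forms, and so work over a larger class of graphs than the executions.

To our knowledge, the exact problem has remained open for models written as regular expressions, and no bound was known at which a search for counterexamples may stop. Our contributions are the following.

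- We prove that inclusion of regular models is PSPACE-complete, provided that the left model does not use program order restricted to different locations. The smallest counterexample has at most exponential size, and can be exponentially large (Thm. 2).
- We decide inclusion for two classes of left models with arbitrary intersection and converse, against a class of right models that contains RC11 (Thm. 3).
- We prove undecidability when the left model combines intersection with external coherence edges, or with dependencies and different-location program order (Thm. 1).

**Outline.** §II defines executions and models. §III gives the undecidability result and introduces *rings*, the executions to which we reduce the search. §IV treats regular models and §V adds intersections. §VI discusses related work and §VII concludes. The appendix contains all proofs.

**Challenges.** A violation of $N$ is a cycle, and it is tempting to use that cycle as the counterexample. But a cycle is not an execution. Its events must be totally ordered within each thread, its writes must be totally ordered at each location, and its reads need sources. Each requirement adds edges that may violate $M$. Moving events to fresh threads can also violate $M$, because it turns internal edges into external ones. We therefore copy these choices from a given counterexample, and show that a bounded amount of information about them suffices at each point of the cycle.

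## II. Syntax and Semantics of Memory Models

### A. Executions

Fix a finite set $\Lambda$ of read, write and fence labels. Fix also finitely many *dependency* symbols, each with a set of permitted label pairs. These data are part of the input.

**Definition 1 (Execution).** An execution is a finite set of labelled events with the following structure.

- The events are partitioned into *threads*, each strictly and totally ordered by po.
- The reads and writes, called *accesses*, are partitioned into *locations*. The writes of each location are strictly and totally ordered by co.
- A read either has a *source*, which is a write to its location, or reads the initial value. The relation rf leads from sources to their reads. The relation fr leads from a read to the writes co-after its source, or to all writes of its location if it has no source.
- Each dependency is a subset of po with permitted labels.
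- Each rmw edge leads from a read to its immediate po-successor, which is a write to the same location.

Write int for "same thread" and loc for "accesses to the same location". Let pol = po ∩ loc and pod = po ∖ loc. We require *coherence*, meaning that pol ∪ rf ∪ co ∪ fr is acyclic, and *atomicity*, meaning that rmw ∩ (fr;co) is empty.

The *rank* rk of the $i$-th write to a location is $2i$. Its reads have rank $2i+1$, and reads of the initial value have rank 1. Thus co ∪ fr relates an access to the writes of higher rank at its location. For accesses to one location, write $a\preceq b$ if $\mathrm{rk}(a)<\mathrm{rk}(b)$ or both are reads of equal rank. This relation is transitive.

### B. Models

The *primitives* are the dependencies and

> po, pol, pod, rmw, det, rf, rfi, rfe, co, coi, coe, fr, fri, fre.

Here rfi = rf ∩ int and rfe = rf ∖ int, and likewise for co and fr. We put det = pol ∩ ((co ∪ fr);rfe). A *test* $[A]$, for $A\subseteq\Lambda$, is the identity on events with labels in $A$.

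**Definition 2 (Models).** A *regular term* is a regular expression over primitives and tests in which every word contains a primitive. A *regular model* is a finite set of axioms irreflexive($t$) with $t$ a regular term.

A *relational model* is a finite set of axioms irreflexive($t$) or empty($t$), where $t$ is built from primitives, tests, int and loc by union, intersection, composition, star and converse.

The axiom acyclic($t$) abbreviates irreflexive($t^+$). An execution is *$M$-consistent* if it satisfies every axiom of $M$.

**Example 1.** SC, TSO, release/acquire and Power [1] are regular and do not use pod. Power's relations rdw and detour are [R];det and [W];det, and its recursive definition of preserved program order describes the paths of a two-state automaton. A control dependency is written $d$;po$^?$. The Armv8 model [7] also fits, if successful exclusive stores are identified by a label.

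A *step* is a pair of events in a primitive relation, and a *walk* is a sequence of consecutive steps. A regular axiom is violated exactly when some closed walk matches its term.

**Lemma 1.** *Suppose a nonempty walk from $a$ to $b$ visits only accesses to one location. Then $a\ne b$ and $a\preceq b$. If $a$ and $b$ share a thread, then $a$ po $b$. In particular, every step within one thread lies in po.*

**Formal Problem Statement.** Given $M$ and $N$, decide whether every $M$-consistent execution is $N$-consistent. We write this as $M\subseteq N$. A *counterexample* is an $M$-consistent execution that violates $N$.

**Example 2.** For every $t$, the axiom irreflexive(co$^?$;rf;$t$) implies irreflexive([W];pol;[R];$t$). Indeed, a read must have a source at least as late as any write pol-before it. The implication depends on the totality of co, and on a write that need not lie on the violating cycle.

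## III. Enabling Comparison by Unrolling Cycles

### A. An impossibility result

Some restriction on the left model is necessary.

**Theorem 1.** *Inclusion $M\subseteq N$ is undecidable for relational $M$ and regular $N$. This holds even if $M$ has only irreflexivity axioms, has no converse, and satisfies either of the following conditions:*

1. *It uses only po, rf, rmw and coe, and every intersection is with int.*
2. *It uses only po, rf, pod and one dependency, and every intersection is with loc.*

Intuitively, a chain of read-modify-writes provides a successor relation. By forbidding external edges, $M$ can force distant events of the chain into one thread. The threads then become the columns of a grid.

### B. Rings

Consider finitely many labelled *positions* on a circle. A *chain* is a set of positions ordered clockwise from a designated first element. Its *arc* is the clockwise interval from its first element to its last.

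**Definition 3 (Ring).** A ring partitions the positions into *thread chains*, and the access positions into *location chains*. Thread chains define po, and location chains define co. The source of a read is the closest earlier write in its location chain, if there is one.

Each position is *main* or *auxiliary*. Every dependency or rmw edge leads from a main position to the next main position, lies in po, and has the labels required by Definition 1. Every rmw edge also lies in loc.

The *width* of a ring is the largest number of arcs that contain one position. A *witness* is a ring that is an $M$-consistent execution and whose main positions, read clockwise, form a closed walk violating $N$.

A *projection* from a ring to an execution $G$ is a label-preserving map with these properties:

- (a) Consecutive elements of a thread chain are mapped to a pair in po.
- (b) Consecutive elements of a location chain are mapped to a pair in $\preceq$.
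- (c) The rf, rmw and dependency edges are mapped to edges of the same kind.

A map *preserves* a relation if it sends pairs in that relation to pairs in that relation.

**Lemma 2.** *A ring with a projection to $G$ is an execution. The projection preserves int, loc and all primitives except possibly pod, rfe, coe, fre and det. It preserves det if it preserves rfe. If it preserves every primitive of a relational model $M$, and $G$ is $M$-consistent, then so is the ring.*

## IV. Comparing Regular Models Using Necklaces

### A. Necklaces

For regular models, each location can occupy an interval of the circle.

**Definition 4 (Necklace).** A necklace is a ring with the following properties.

1. The circle is cut into intervals called *blocks*. Each is a single fence, or a location chain in the order of the interval.
2. Exactly one thread chain crosses each boundary between blocks. The two positions next to the boundary are main and belong to that chain.
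3. No thread chain crosses every boundary.
4. No two auxiliary positions are adjacent. Adjacent reads in a block share a thread. Every rmw edge joins adjacent positions.

Every necklace is an execution. By property 3, pol leads forward within a block, as do rf, co and fr. This gives coherence. Property 4 gives the conditions on rmw.

**Lemma 3.** *Let $M$ and $N$ be regular, with no pod in $M$. If $M\not\subseteq N$, then some necklace is a witness.*

### B. Bounding the number of open threads

A block may still interleave arbitrarily many threads. Splitting a thread creates coe and fre edges, which $M$ may forbid. However, a new external edge is harmless if an earlier event of another thread already gives the automaton for $M$ the same move. Keeping polynomially many threads intact in each block ensures that such an event always exists.

**Lemma 4.** *In Lemma 3, the necklace can be chosen to have width polynomial in the size of $M$.*

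Such a necklace can be checked in one pass with polynomial memory. This gives our main result.

**Theorem 2.** *For regular $M$ and $N$ with no pod in $M$, deciding $M\subseteq N$ is PSPACE-complete. If inclusion fails on an input of size $n$, there is a counterexample with $2^{n^{O(1)}}$ events. For some inputs, the smallest counterexample has $2^{n^{\Omega(1)}}$ events.*

## V. Adding Intersections

RC11 [2] falls outside Theorem 2, because its axiom for SC accesses uses pod and hb ∩ loc. We now extend the models allowed on both sides.

**Definition 5 (Types).** A relational model has *hardware type* if it uses none of pod, coe and fre. It has *language type* if it uses none of rfe, coe, fre, det and the dependencies.

RC11 has language type. SC, TSO and release/acquire have hardware type. So does Power once fre is replaced by fr in its observation axiom. This replacement does not change the model, because Power's relations satisfy $\mathrm{fri};\mathrm{prop};\mathrm{hb}^*\subseteq\mathrm{hb}^+\cup\mathrm{prop}$, and its other axioms make the right side irreflexive.

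**Definition 6 (Guarded model).** A guarded model has the form $N_0\cup N_1$, where $N_0$ is regular. The axioms of $N_1$ are regular, except that they may use expressions $s\cap\mathrm{loc}$ as further primitives. Each such $s$ is a regular term over po, pol, rmw and rf. If $N_1$ is nonempty, every $N_0$-consistent execution must satisfy two conditions:

- (G1) po ∪ rf is acyclic.
- (G2) On each walk matching such an $s$, accesses to the same location occur in $\preceq$ order.

Every regular model is guarded. In general, guardedness is a promise on the input.

**Lemma 5.** *The consistency predicate of RC11 is a guarded model.*

An expression $s\cap\mathrm{loc}$ makes the cycle return to a location that it has left. Conditions (G1) and (G2) let us keep that location open until the return.

**Lemma 6.** *Let $M$ have either type, let $N$ be guarded, and suppose $M\not\subseteq N$. Then there is a witness whose width is at most a bound computable from $N$ and $\Lambda$. For hardware type, width 7 suffices.*

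**Theorem 3.** *Inclusion $M\subseteq N$ is decidable when $M$ has hardware or language type and $N$ is guarded. In particular, both inclusions between RC11 and a given regular model of hardware type are decidable.*

By Theorem 1, decidability is lost if we add coe to either type, pod to hardware type, or dependencies to language type.

## VI. Related Work

The closest works are Kater [4] and its extension [5], from which we take the presentation of models by regular terms. Our procedures are complete for all the conditions of Definition 1 together, so every counterexample they find is an execution. Mador-Haim, Alur and Martin [6] prove a constant size bound for a restricted class of models. Theorem 2 gives a bound for a class that includes Power, which is not store-atomic, and thus gives a stopping point for searches over executions such as [3]. Nakamura [8] decides the equational theory of positive relational terms with transitive closure over arbitrary structures, where totality and the external relations are not built in.

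Reasoning from cycles goes back to Shasha and Snir [9], and Alglave et al. [10] generate tests from cycles of edges. Godbole, Manerkar and Seshia [11] monitor axioms with finite automata over a bounded set of active instructions. Kobus Conrado and Pavlogiannis [12] study weak memory through monadic second-order logic and treewidth. With Spengler and Atig [13], they use word automata on executions of bounded pathwidth to decide robustness of a given program. Our final automata steps use the same techniques. The new ingredient is a width bound that holds when no program is given and the numbers of threads and locations are unbounded. The use of equalities to align parts of a word in Theorem 1 is familiar from automata on data words [14].

## VII. Conclusion

We have decided inclusion over coherent executions for two broad classes of memory models, and determined its complexity for the first. Both results unroll a violating cycle into an execution of bounded width.

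Some cases remain open. We do not treat regular left models that combine pod with external relations or dependencies, or right models with unrestricted intersections. We also do not determine the complexity of Theorem 3.

## Appendix

### A. Walks and projections

**Proof of Lemma 1.** Every step lies in po ∪ rf ∪ co ∪ fr. The steps of the given walk therefore lie in pol ∪ rf ∪ co ∪ fr, and coherence excludes both $a=b$ and $b$ po $a$.

The relations rf, co and fr increase rank. Conversely, an access reaches every access of higher rank at its location through these relations. By coherence, pol cannot decrease rank. Distinct accesses of equal rank are reads, so every step of the walk lies in $\preceq$.

For the last claim, a step that is not in po joins accesses to one location, so the preceding claim applies to it. ∎

**Proof of Lemma 2.** Conditions (a) and (b) preserve po, int and loc. A co or fr edge of the ring leads from an access to a later write in its chain. By (b), the image of this write has higher rank, so co and fr are preserved. Condition (c) covers rf, rmw and the dependencies.

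Preservation is closed under all term operations. This gives the remaining preservation claims. It also shows that a violation in the ring of coherence, atomicity or an axiom of $M$ maps to a violation in $G$. Finally, a position po-between the ends of an rmw edge would map to such an event in $G$. ∎

### B. Undecidability

**Proof of Theorem 1.** The following tiling problem is undecidable, by the standard encoding of halting computations (see [15]). We are given a finite set of tiles, horizontal and vertical compatibility relations, and two designated tiles. We ask whether some finite rectangle has a compatible tiling with the designated tiles at its bottom left and top right corners.

*Encoding.* Write the rows from bottom to top in alternating directions, separated by *walls*:

$$\vdash\ u_1\ \dashv\ u_2^{\rm rev}\ \vdash\ u_3\ \dashv\ \cdots$$

The word ends with a wall. Give the sign $+1$ to $\vdash$ and to the tiles of odd rows, and $-1$ to the other letters. Let $K$ be the set of these signed words whose rows are nonempty and satisfy the horizontal and corner conditions. Rows may differ in length, so $K$ is regular.

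Use the signed letters as labels, together with a neutral read label and a neutral write label. Define three relations according to the case of the theorem.

| Case | Letters label | nx | eq | ne |
|---|---|---|---|---|
| 1 | writes | rf;rmw | int | coe |
| 2 | reads | a dependency permitting all pairs | loc | pod |

In case 1 we have nx ⊆ co, and in case 2 we have nx ⊆ po. So on an nx-path $e_1,\dots,e_m$, each pair $(e_i,e_j)$ with $i<j$ lies in exactly one of eq and ne.

Let $k$ be a term for the nx-paths that spell a word of $K$. The only axiom of $N$ is irreflexive($k;(\mathrm{po}\cup\mathrm{rf})^+$). The model $M$ has the axiom irreflexive($t;(\mathrm{po}\cup\mathrm{rf})^+$) for each of the following patterns $t$:

1. $[x];\mathrm{ne};[x]$, for each wall $x$.
2. $([x];\mathrm{nx}^+;[y])\cap\mathrm{eq}$, where exactly one of the letters $x,y$ is a wall.
3. $([\text{sign }\varepsilon];\mathrm{nx};\mathrm{ne};[\text{sign }{-\varepsilon}];\mathrm{nx})\cap\mathrm{eq}$, for $\varepsilon=\pm1$.
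4. $([x];(\mathrm{nx};[\text{tile}])^*;\mathrm{nx};[\text{wall}];(\mathrm{nx};[\text{tile}])^*;\mathrm{nx};[y])\cap\mathrm{eq}$, where tile $y$ may not lie above tile $x$.

*From a counterexample to a tiling.* A counterexample has an nx-path $e_1,\dots,e_m$ that spells a word of $K$ and lies on a cycle of po ∪ rf. Hence no pattern relates two events of this path.

Let $i<p<j$ be the indices of three successive walls. Pattern 1 gives $e_i$ eq $e_j$. Suppose $e_{i+r}$ eq $e_{j-r}$, with $i+r<p<j-r$. The events $e_{i+r}$ and $e_{j-r-1}$ have opposite signs, so pattern 3 gives $e_{i+r+1}$ eq $e_{j-r-1}$. Continue until one index reaches $p$. By pattern 2, both reach it together.

Successive rows therefore have equal length, and vertical neighbours are related by eq. Pattern 4 gives vertical compatibility.

*From a tiling to a counterexample.* Let $e_1,\dots,e_m$ spell a tiling of width $c$. Assign each tile its column, and assign columns $0$ and $c+1$ to $\vdash$ and $\dashv$.

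In case 1, use one location and one thread per column. Order co and each thread by index, and give each $e_{i+1}$ a neutral rmw read with source $e_i$. In case 2, use one thread of reads without sources and one location per column, with dependencies between successive events.

In both cases, add neutral events forming a path $e_m$ po $w$ rf $r$ po $w'$ rf $r'$ po $e_1$. Use two new locations, and put $r,w'$ in a new thread. The result is an execution that violates $N$.

Two events $e_i,e_j$ are related by eq exactly when their columns agree. This excludes patterns 1 and 2, and vertical compatibility excludes pattern 4. An nx edge changes the column by the sign of its origin. So the ends of the ne edge in pattern 3 would have equal columns, which is impossible. The execution is therefore $M$-consistent. ∎

### C. Constructing necklaces

**Proof of Lemma 3.** Take a closed walk that violates $N$ in a counterexample $G$. Create a main position for each occurrence of an event on the walk, and map it to that event. Keep the dependency and rmw edges that the walk uses.

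*Locations.* Cut the circle into single fences and maximal intervals of accesses to one location. Lemma 1 ensures that there is a boundary. Each step across a boundary lies in po. Make each interval of accesses a separate location chain.

Suppose that a read $r$ directly follows an access $a$ in a block, and has a source $w$ with $\mathrm{rk}(a)<\mathrm{rk}(w)$. Insert an auxiliary position for $w$ between them. Since $a$ (co ∪ fr) $w$ rf $r$, the block still maps to a walk. Lemma 1 gives (b).

Now consider a read that has an earlier write in its block. It directly follows either its source or a read of equal rank. By induction, the closest earlier write maps to its source. This gives (c).

*Threads.* Join each position to the next position of its block whose image is in the same thread. Also join the last position of each block to the first position of the next. Every position has at most one incoming and one outgoing join. By Lemma 1, the joins map into po, so they form disjoint paths.

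No path crosses every boundary. Otherwise all positions next to boundaries would map into one thread. Joins would then connect the first and last position of every block, and form a cycle. The paths are therefore chains, and we take them as thread chains. We obtain a necklace with a projection to $G$.

*Consistency.* Two positions of a block share a thread chain exactly when their images share a thread. Hence rfe, coe and fre are preserved. By Lemma 2, the necklace is $M$-consistent.

*Violation.* Each step of the original walk holds between the corresponding main positions. These positions share a thread or a location exactly when their images do, and they occur in the required order. No write is inserted within an rf step. Within a det step, the external source of the read is inserted. The necklace is thus a witness. ∎

### D. Narrowing necklaces

Let $A$ be an automaton for the union of the terms of $M$. It has states $Q$, transitions $\Delta$ labelled by primitives or tests, one initial state $q_0$ and one final state $q_f$. Let $\hat A$ consist of two copies $Q\times\{0,1\}$ of $A$, with an additional transition from $(q_f,0)$ to $(q_0,1)$ labelled $[\Lambda]$.

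An execution violates $M$ exactly when some closed walk takes $\hat A$ from $(q,0)$ to $(q,1)$, for some $q$. This follows by rotating the walk, which may be started at any point.

**Proof of Lemma 4.** Take the witness from Lemma 3 and fix a boundary $\beta$. Every step leads clockwise, so every closed walk crosses $\beta$. The only primitives of $M$ that can cross $\beta$ are po and the dependencies.

For each transition $\tau=(p,\sigma,q)$ carrying such a primitive, the $\sigma$-edges across $\beta$ form a product $U_\tau\times V_\tau$. For po, these sets are the two parts of the crossing chain. For a dependency, they are singletons or empty.

For a state $s$ of $\hat A$, let $X(\tau,s)$ be the set of positions reachable in state $s$ when starting in $V_\tau$ in state $(q,0)$. Then

$$M\text{ is violated}\iff X(\tau,(p,1))\cap U_\tau\ne\emptyset\ \text{ for some }\tau=(p,\sigma,q).\tag{1}$$

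Call a thread chain *protected* if it crosses a boundary, or if it contains the first read or the first write of some block that lies in some set $X(\tau,s)$. At most $2+4|Q||\Delta|$ protected chains meet a block. Cut every unprotected chain between any two consecutive elements that have a main position strictly between them. Make each piece a thread chain.

*Width.* The arc of a piece contains no main positions except its own. If it contains a foreign auxiliary position, the piece contains both neighbours of that position. So each position lies in the arcs of at most two pieces. Counting the location arc, the width is at most $5+4|Q||\Delta|$.

*Violation.* Adjacent positions that shared a thread still do, and so do consecutive main positions. The result is therefore a necklace, and its main positions still violate $N$.

*Consistency.* Between a write and a read from it there are only reads, and adjacent reads share a thread. Hence no rfi edge is cut. The only primitives of $M$ that gain pairs are coe and fre. The sets $U_\tau$ and $V_\tau$ are unchanged.

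We show by induction on runs that no set $X(\tau,s)$ grows. Only new edges need attention. Suppose a run reaches $a\in X(\tau,s)$ and follows a new coe edge to $b$, entering state $s'$. Then $a$ and $b$ belonged to one unprotected chain.

Let $a^\circ$ be the first write of their block in $X(\tau,s)$. It precedes $b$. Its chain is protected, and so is not the chain of $b$. Thus $(a^\circ,b)$ was already a coe edge, and $b\in X(\tau,s')$. For a new fre edge, use the first read in place of the first write.

By (1), the new necklace is $M$-consistent. ∎

### E. Proving Theorem 2

*Encoding.* Let $k$ be the width bound of Lemma 4. Cut a necklace at a boundary, and reserve one name for the thread chain that crosses it. The other thread arcs are intervals, so $k$ further names suffice to distinguish overlapping arcs.

Encode each position by a letter that records:

- its label and thread name;
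- whether it is main, starts a block, starts its thread, or ends its thread;
- its incoming dependency and rmw edges.

A letter has polynomial size. The conditions of Definitions 3 and 4 can be checked in one pass with polynomial memory. It suffices to store the open names, the first letter, the last two letters and a constant number of flags.

*Checking a model.* Simulate $\hat A$ by a token that moves clockwise between letters. It stores its current transition, the thread name at the origin of its step, and the kind of that origin (read, write or fence, and main or auxiliary). It also records:

- whether the origin's thread has ended;
- whether it has passed a boundary, a write or a main position;
- whether the last write that it passed was outside the origin's thread.

These data determine whether the step may end at the next letter.

| Primitive | Condition for ending the step |
|---|---|
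| po | Same thread name, and the thread has not ended |
| pol, pod | As po, with no boundary crossed or some boundary crossed, respectively |
| co, fr | From a write or read, respectively, to a write, with no boundary crossed |
| rf | From a write to a read, with no boundary or write passed |
| internal and external forms | As the underlying relation, with the po condition true or false, respectively |
| det | As pol, to a read, with a write passed and the last such write in another thread |
| dependency, rmw | From a main position to the next one, whose letter lists the edge |

At a letter, the token either continues its step, or ends it, takes some test transitions and begins another step. Each letter thus defines a relation on a polynomial set of token states.

Let $B$ be the composition of these relations along the word. It describes one full turn. The model is violated exactly when $B^+$ relates some token state in copy 0 to the corresponding state in copy 1. This construction applies to both $M$ and $N$.

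*Upper bounds.* Guess the word letter by letter, keeping the syntax check and the two relations $B$. Accept if it encodes a necklace that satisfies $M$ and violates $N$. Every necklace is an execution, so acceptance is sound. Lemma 4 gives completeness.

By Savitch's theorem, inclusion is in PSPACE. The procedure has $2^{n^{O(1)}}$ configurations, which bounds the length of a shortest accepted word.

*Hardness.* Inclusion of regular expressions is PSPACE-hard [16]. Use their letters and a new letter $\#$ as read labels. For an expression $e$, replace each letter $c$ of $\#\#e$ by $[c]$;po;rf. Let $M_e$ require the resulting term to be irreflexive.

If $L(e)\subseteq L(f)$, then clearly $M_f\subseteq M_e$. Conversely, let $u\in L(e)\setminus L(f)$. Take a cycle of $|u|+2$ threads, each consisting of a read followed by a write. Each write has its own location and is read by the next thread. Label the reads by $\#\#u$.

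This execution violates $M_e$. A closed walk matching the term of $M_f$ must contain $\#$ exactly twice, at its beginning. It must therefore spell $\#\#u$, which is impossible. Hence $M_f\not\subseteq M_e$.

*Large counterexamples.* Take $e=a^+$. Let $f$ describe the words $a^j$ for which some $p\in\{2,\dots,m\}$ does not divide $j$. This expression has size polynomial in $m$, and $M_f\not\subseteq M_e$.

If an execution with $g$ events violates $M_e$, a shortest violating walk spells $\#\#a^j$ with $1\le j\le g$. Consistency with $M_f$ forces $\mathrm{lcm}(2,\dots,m)$ to divide $j$. Thus $g\ge\mathrm{lcm}(2,\dots,m)=2^{\Omega(m)}$. ∎

### F. RC11 is guarded

**Proof of Lemma 5.** Besides atomicity, RC11 [2] requires

$$\mathrm{irreflexive}(\mathrm{hb};\mathrm{eco}^?),\qquad \mathrm{acyclic}(\mathrm{po}\cup\mathrm{rf}),\qquad \mathrm{acyclic}(\mathrm{psc}).$$

Here $\mathrm{eco}=(\mathrm{rf}\cup\mathrm{co}\cup\mathrm{fr})^+$ and $\mathrm{hb}=(\mathrm{po}\cup\mathrm{sw})^+$. Omitting tests on access modes,

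$$\mathrm{sw}=([F];\mathrm{po})^?;[W];\mathrm{pol}^?;[W];(\mathrm{rf};\mathrm{rmw})^*;\mathrm{rf};(\mathrm{po};[F])^?.$$

The term psc is regular over the primitives and hb ∩ loc. Let $N_0$ consist of the first two axioms. Then (G1) holds.

For (G2), let $a_i,a_j$, with $i<j$, be accesses to a location $x$ on a walk matching hb. If all events between them access $x$, apply Lemma 1.

Otherwise let $a_p$ end the interval of accesses to $x$ that begins at $a_i$, and let $a_q$ begin the interval that ends at $a_j$. The step out of $a_p$ starts at an access and leaves its location. By the form of sw, it ends a factor po or sw. Likewise, the step into $a_q$ begins a factor. Both steps lie in po, so

$$a_p\ \mathrm{po}\ a_{p+1}\ \mathrm{hb}^?\ a_{q-1}\ \mathrm{po}\ a_q.$$

The first axiom now gives $a_p\ne a_q$ and $\mathrm{rk}(a_p)\le\mathrm{rk}(a_q)$. Hence $a_p\preceq a_q$, and Lemma 1 extends this to $a_i\preceq a_j$. ∎

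### G. Constructing rings

**Proof of Lemma 6.** Let $G$ be a counterexample. If $M$ has language type, enlarge each dependency to all permitted pairs in po. The model $M$ does not mention dependencies and the terms of $N$ are monotone, so $G$ remains a counterexample.

Take a shortest closed walk violating $N_0$. If there is none, take a shortest one violating $N_1$, with each use of $s\cap\mathrm{loc}$ expanded into a walk matching $s$. Call these subwalks *petals*. The *centre* of a petal is the location of its two ends. Petals share no steps, and (G1) and (G2) hold whenever there is a petal.

The walk supplies the main positions and the dependency and rmw edges. Write $a_i$ for the event at position $i$. A step is *external* if it changes thread. Such steps exist, by Lemma 1 and the acyclicity of po. They cut the circle into intervals, which we call *visits*.

**1. Location chains.** For an access position $i$, let $i'$ be the next position clockwise with the same location. Create a *link* $i\to i'$ if the subwalk from $i$ to $i'$

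- (L1) is a single step, or
- (L2) lies in a petal whose centre is this location, or
- (L3) lies in a visit, and $M$ has language type.

We say that the link *contains* the steps of this subwalk. Each step is contained in at most one link satisfying (L2).

Lemma 1 and (G2) give $a_i\preceq a_{i'}$ for every link. A cycle of links would therefore consist of reads. It would yield a cycle in po ∪ rf, and a cycle in po if there are no petals. Both are excluded. The links thus form paths, which we take as location chains.

The *writer* of an access is the access itself if it is a write, and otherwise its source, if it has one. A *segment* is a maximal part of a location chain with a common writer. Its *stretch* is the subwalk from its first position to its last. All steps of a stretch lie in po ∪ rf. Moreover:

> (†) If an external step in the stretch of a segment enters the writer's thread, then it is contained in an (L2) link of that segment.

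Indeed, an (L3) link has no external step. An external (L1) link within a segment is an rf step out of the writer's thread.

**2. Thread chains.** For language type, the thread chains are the visits.

For hardware type, *join* a visit to the next visit of the same thread $\theta$ whenever the subwalk between them lies in the stretch of a segment whose writer is in $\theta$. By (†), joins occur only if there are petals. By (G1), each join then leads forward in po. The joins therefore form paths, and concatenating their visits gives the thread chains. All positions of a stretch that are in its writer's thread now belong to one chain.

**3. Missing sources.** Consider a segment that does not contain its writer $w$ and does not begin its location chain. Let $i\to i'$ be the link that enters it. Then $\mathrm{rk}(a_i)<\mathrm{rk}(w)$. We insert an auxiliary position for $w$ between $i$ and $i'$, both on the circle and in the location chain.

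Let $\theta$ be the thread of $w$. If $M$ has language type, or the stretch has no position in $\theta$, put $w$ just before $i'$ in a thread chain of its own. Otherwise let $j$ be the first position of the stretch in $\theta$, and let $C$ be its thread chain. We add $w$ to $C$ as follows.

*Case $j\ne i'$.* By (†), the step into $j$ is contained in an (L2) link of this segment. That link is unique, so by (†) no other segment creates a join ending at $j$. This segment creates none either, by the choice of $j$. Hence $j$ begins $C$.

Put $w$ just before $i'$, as the new first element of $C$. There is a walk in po ∪ rf from $w$ through $a_{i'}$ to $a_j$, so (G1) gives $w$ po $a_j$. No position from $i'$ up to, but excluding, $j$ belongs to $C$. Thus $C$ remains a chain.

*Case $j=i'$.* Here $w$ po $a_{i'}$. Go backwards from $i'$ within its visit, stopping at $i$ if it is reached. Let $J$ be the resulting interval.

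If $J$ begins at $i$, then $a_i$ po $w$ by Lemma 1. Otherwise the link $i\to i'$ contains the external step into $J$. This link does not satisfy (L1), because an external step into a read comes from its source and $a_i\ne w$. It is therefore an (L2) link, and it lies within no segment. By (†), no join ends at the beginning of $J$, so $J$ begins $C$.

In both situations, no event of $J$ equals $w$, since only $i$ and $i'$ can have its location. Put $w$ just before the first position of $J$ whose event is po-after $w$. This respects po on $C$.

*Compatibility of the insertions.* At most one position is inserted in front of a given chain, because the (L2) link containing the step into that chain determines the segment. Positions inserted between the same two main positions come from links that share a step. They have different locations, and so represent different events. Order those that belong to one thread chain by po.

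**4. The ring is a witness.** Conditions (a) and (b) hold by construction. A read with an earlier write in its location chain lies in a segment whose writer was present or has been inserted. This gives (c).

For language type, (L3) ensures that positions of one thread chain share a location whenever their images do. Hence pod is preserved. For hardware type, parts 2 and 3 put a read in the thread chain of its source whenever their images share a thread. Hence rfe is preserved. In either case, Lemma 2 shows that the ring is an $M$-consistent execution.

The original steps hold between main positions, for the same reasons as in Lemma 3. By (L2), the ends of each petal share a location chain. So the main positions violate $N$.

**5. Width.** Suppose every step is contained in at most $\ell$ links. Associate each position with the step that ends at it or within which it was inserted.

A location arc containing the position is its own, or belongs to one of these $\ell$ links. A thread arc containing it is its own, or that of the main position ending the step, or that of the writer's thread for a segment in which one of the links ends. The width is therefore at most $2\ell+3$. For hardware type, $\ell\le2$, which gives width 7.

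For language type, it remains to bound the number of locations in a visit. Take an automaton for the violated axiom, replacing each $s\cap\mathrm{loc}$ by its own automaton for $s$, and fix an accepting run on the walk. Let $\delta$ be its number of transitions multiplied by $|\Lambda|$. Cut the visit at the start of the walk, if necessary, and consider one of the at most two parts.

Call a step a *move* if its ends are not related by loc. Its primitive is po, pod or a dependency. Suppose three moves $(b_1,c_1),(b_2,c_2),(b_3,c_3)$, in this order, use the same transition and have the same target label. Suppose also that they all lie outside petals, or all lie in petals with one centre.

Then some pair $(b_x,c_y)$ with $x<y$ is a step for that transition. For po or a dependency, $(b_1,c_2)$ is one, since dependencies were enlarged. For pod, failure of all three pairs would give $c_2$ loc $b_1$ loc $c_3$ loc $b_2$, although $(b_2,c_2)$ is a move.

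This pair shortens the violating walk. If it merges two petals, the new petal still has both ends at their common centre. This contradicts minimality.

The part therefore has at most $2\delta$ moves outside petals. Petals that are not separated by such a move have the same centre, so there are at most $2\delta+1$ centres. Each centre accounts for at most $2\delta$ further moves. A visit thus has at most $8\delta(\delta+1)$ moves, and hence at most $8\delta(\delta+1)+1$ locations. It follows that $\ell\le8\delta(\delta+1)+3$. ∎

### H. Proving Theorem 3

Compute the width bound $k$ of Lemma 6. In a ring of width at most $k$, a supply of $2k$ names suffices to distinguish overlapping arcs. Reserve names for the arcs through one position, and colour the remaining intervals with $k$ names.

Encode the ring by a word over a finite alphabet. Each letter records the label, whether the position is main, and its incoming dependency and rmw edges. It also records the names of its chains and whether it ends them.

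A position $x$ precedes a different position $y$ in a chain exactly when they carry the same name and no position in the clockwise interval $[x,y)$ ends a chain of that name. Hence int, loc and all primitives are first-order definable on the word.

The binary relations definable in monadic second-order logic are closed under all our term operations. We can therefore construct a sentence stating that the word encodes an execution that satisfies $M$ and violates $N$. By Lemma 6, this sentence is satisfiable exactly when $M\not\subseteq N$. Satisfiability of monadic second-order sentences over finite words is decidable [17].

The claim about RC11 follows because RC11 has language type and is guarded by Lemma 5, while every regular model is guarded. ∎
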